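\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\Om}{\Omega_1}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Cohen--Macaulay group cohomology]{Cohen--Macaulay Group Cohomology Forces $p$-Cycles or Transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
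Let $p\geq5$, and let $G$ be a finite group with Cohen--Macaulay mod-$p$
cohomology. We show that every obstruction to the Sylow subgroups being
$p$-central leads either to a $p$-cycle in a Weyl group, as in $\SL_p(q)$,
or to a $p$-nilpotent centralizer. For $p$-solvable groups and for groups of
$p$-rank less than $p-1$, this reduces the converse of Duflot's criterion
to the case of $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Which finite groups have Cohen--Macaulay mod-$p$ cohomology? Call a $p$-group
\emph{$p$-central} if its elements of order~$p$ are central. By Duflot's
theorem~\cite{Duflot}, a $p$-central Sylow subgroup is sufficient. At the
prime~$2$ there are many further examples. A striking one is the third Conway
group, whose cohomology was computed by King, Green and Ellis~\cite{KGE}.

At larger primes further examples are scarce. Minh~\cite{Minh} proved that
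the only extraspecial one of odd order has order~$27$. The converse of
Duflot's criterion holds for groups with nonzero essential
cohomology~\cite{AdemKaragueuzian}. But it fails at every prime, since the
groups $\GL_n(q)$ with $q\equiv1 \pmod p$ have Cohen--Macaulay
cohomology~\cite{Quillen:GL}.

There is a parallel question in invariant theory, where Kemper~\cite{Kemper}
proved that a $p$-group with Cohen--Macaulay invariants is generated by
bireflections.
\bigskip

\noindent
Here we prove a restriction of this kind for the cohomology of an arbitrary
finite group~$G$. Let $V\leq G$ be a maximal elementary abelian $p$-subgroup,
with \emph{Weyl group} $W=N_G(V)/C_G(V)\leq\GL(V)$. The Sylow subgroups of~$G$
fail to be $p$-central precisely when $W$ has an element of order~$p$
(Lemma~\ref{lemma:Weyl}). Call such an element a \emph{$p$-cycle} if it has
exactly one nontrivial Jordan block on~$V$, and this block has size $p-1$
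or~$p$. Call a $p$-group \emph{exceptional} if it has Cohen--Macaulay
cohomology but is not $p$-central.

\begin{theorem}
\label{thm:main}
Let $p\geq5$, and let $G$ be a finite group such that $H^*(G,\f)$ is
Cohen--Macaulay. Let $V$ be a maximal elementary abelian $p$-subgroup, and let
$E=C_V(w)$ be maximal under inclusion among the fixed subspaces of elements
$w\in W$ of order~$p$. Then one of the following holds.
\begin{enumerate}
\item
$w$ is a $p$-cycle. It generates a Sylow $p$-subgroup of $C_W(E)$, and
$C_G(E)$ has a section isomorphic to $\SL_2(p)$.
\item
$w$ is a transvection, and $C_G(E)$ has a normal $p$-complement. A Sylow
$p$-subgroup $P$ of $C_G(E)$ is exceptional, and $\abs{\Om(P):E}\geq p^3$.
\end{enumerate}
In both cases the Sylow $p$-subgroups of $G$ contain noncommuting elements of
order~$p$.
\end{theorem}

\noindent
Write $r$ for the $p$-rank of~$G$, and $z$ for the rank of the centre of a
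Sylow $p$-subgroup.

\begin{corollary}
\label{cor:main}
Let $p\geq5$, and let $G$ be a finite group with no exceptional $p$-subgroup.
\begin{enumerate}
\item
If $H^*(G,\f)$ is Cohen--Macaulay, then the maximal elementary abelian
$p$-subgroups $V$ are all conjugate, and restriction to $C_G(V)$ is injective.
\item
Suppose that $r-z<p-2$, or that $G$ has no section $\SL_2(p)$; for example,
$G$ may be $p$-solvable. Then $H^*(G,\f)$ is Cohen--Macaulay if and only if the
Sylow $p$-subgroups are $p$-central.
\end{enumerate}
The equivalence in \textup{(2)} also holds, with no further hypothesis, whenever
the elements of order $p$ in a Sylow subgroup commute.
\end{corollary}

\begin{remark}
Both Jordan block sizes occur, and the bound $p-2$ is sharp. For
$q\equiv1\pmod p$, the cohomology of each of $\GL_p(q)$ and $\SL_p(q)$ is a
polynomial algebra tensored with an exterior
algebra~\cite{Quillen:GL,BrotoMoller}. Here $W$ is the symmetric group~$S_p$,
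acting in dimension $p$ and $p-1$ respectively. The theorem fails for $p=2$ and
$p=3$, as is shown by the dihedral group of order~$8$ and the extraspecial group
of order~$27$ and exponent~$3$.
\end{remark}

\begin{remark}
We know of no exceptional $p$-group with $p\geq5$, but we have not been able
to prove that none exists. So the theorem falls short of a classification. It
shows that case~(2) occurs for some finite group only if it occurs for a
$p$-group.
\end{remark}

\noindent
The proof uses neither machine computation nor the classification of the finite
simple groups.

\subsection*{Structure of the paper}
Section~\ref{section:critical} reduces the problem to a minimal configuration
and divides it into three cases according to fusion.
Section~\ref{section:classes} treats two of them by exhibiting undetectable
cohomology classes. The third case produces the $p$-cycles. It occupies
Section~\ref{section:cycles}, which ends with the proof of
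Theorem~\ref{thm:main}.

\section{Critical groups}
\label{section:critical}
\noindent
From now on $p\geq5$. Cohomology is taken with coefficients in the algebraic
closure $k$ of~$\f$; this does not affect depth. We write $\Om(Q)$ for the
subgroup generated by the elements of order~$p$, and $\Aut_G(Q)$ for
$N_G(Q)/C_G(Q)$. Besides standard facts on coprime action we use the following.

\begin{itemize}
\item
The variety of $H^*(G)$ is the colimit of the spaces $E\otimes k$ for $E$
elementary abelian, under inclusions and conjugations. Its components
correspond to the conjugacy classes of maximal~$E$
\cite{Quillen:spectrum}. The depth is at least~$z$ \cite{Duflot}.
\item
If $H^*(G)$ is Cohen--Macaulay then so is $H^*(C_G(E))$ for each elementary
abelian~$E$ \cite[Thm~5.1]{Notbohm}. Moreover $H^*(G)$ is then detected on the
centralizers of the maximal elementary abelian subgroups
(Carlson~\cite{Carlson}), and its variety is equidimensional and cannot be
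disconnected by removing a closed set of codimension at least two
(Hartshorne~\cite{Hartshorne}).
\item
Let $P$ be Sylow in~$G$. Call $Q\leq P$ \emph{radical} if $C_P(Q)\leq Q$ and
$O_p(\Aut_G(Q))=\Inn(Q)$. Every $G$-conjugation map between subgroups of~$P$ is
a composite of restrictions of elements of the groups $\Aut_G(Q)$ with $Q$
radical (Alperin's fusion theorem \cite[I.3]{AKO}).
\item
A $p'$-automorphism of a $p$-group $Q$ which is trivial on $\Om(Q)$ is trivial
\cite[Thm~5.3.10]{Gorenstein}. If $Q$ is not $p$-central then it has a
noncentral normal elementary abelian subgroup \cite[III.12.1]{Huppert}. If $Q$
has class less than~$p$ then it is regular, so $\Om(Q)$ has exponent~$p$, and
$a^p=b^p$ implies $(a^{-1}b)^p=1$ \cite[III.10]{Huppert}.
\end{itemize}

\subsection*{Passing to a centralizer}

\begin{lemma}
\label{lemma:Weyl}
Let $V\leq G$ be maximal elementary abelian, and $E\leq V$. Then $C_G(E)$ has
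$p$-central Sylow subgroups if and only if $C_W(E)$ is a $p'$-group.
\end{lemma}

\begin{proof}
If $p$ divides $\abs{C_W(E)}$, then some $p$-subgroup of $C_G(E)$ contains $V$
noncentrally. Suppose that it does not. A Sylow subgroup $M$ of $C_G(V)$ is
$p$-central with $\Om(M)=V$. Let $S\geq M$ be Sylow in $C_G(E)$. Then $N_S(M)$
normalizes $V$ and therefore centralizes it. So $N_S(M)=M$, and $S=M$.
\end{proof}

\noindent
Let $Z$ be a central elementary abelian $p$-subgroup of~$G$. Call $(G,Z)$
\emph{critical} if the Sylow subgroups of $G$ are not $p$-central, but those of
$C_G(x)$ are $p$-central for every $x\notin Z$ of order~$p$. The \emph{corank}
$c$ is $r$ minus the rank of~$Z$.

\begin{lemma}
\label{lemma:reduction}
In Theorem~\ref{thm:main}, the pair $(C_G(E),E)$ is critical. If its corank is
at least two, then the maximal elementary abelian subgroups of $C_G(E)$ are all
conjugate in $C_G(E)$.
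\end{lemma}

\begin{proof}
By Notbohm's theorem we may assume that $G=C_G(E)$. By
Lemma~\ref{lemma:Weyl} and the choice of~$E$, the Sylow subgroups of $G$ are not
$p$-central, whereas those of $C_G(v)$ are for every $v\in V\setminus E$. If
$c=1$ then $E\gen x$ is maximal elementary abelian for every $x\notin E$ of
order~$p$, and we are done.

Let $c\geq2$. In a group with $p$-central Sylow subgroups there is only one class
of maximal elementary abelians. So any maximal elementary abelian which meets
$V$ in more than $E$ is conjugate to~$V$. Hence the component of $V$ meets the
other components in codimension at least~$c$, and by Hartshorne's theorem there
are no others. Thus every element of order $p$ is conjugate into~$V$.
\end{proof}

\subsection*{Critical $p$-groups}
Let $(Q,Z)$ be critical, with $Q$ a $p$-group. Then $Z=\Om(Z(Q))$. Each
$x\notin Z$ of order $p$ lies in just one maximal elementary abelian subgroup,
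namely $\Om(C_Q(x))$, and this subgroup has centralizer $C_Q(x)$. Every subgroup
which contains $Z$ and is not $p$-central is again critical. Set
\[
X(Q)=\{x\in Q\mid x^p=1,\ [x,Q]\leq Z\}\,.
\]
This is a characteristic subgroup of class at most two. It strictly
contains~$Z$, because $Q$ has a noncentral normal elementary abelian subgroup.
For $x\in X(Q)\setminus Z$, the maximal elementary abelian subgroup containing
$x$ is normal.

Let $V$ be any normal maximal elementary abelian subgroup of~$Q$. Put
$M=C_Q(V)$ and $\bar Q=Q/M$. Define
\[
V_0=L_0=Z\,,\qquad V_j=\{v\in V\mid [v,Q]\leq V_{j-1}\}\,,\qquad
L_j=V_j/V_{j-1}\,,
\]
and let $\ell$ be least with $V_\ell=V$. We also write $(a-1)v$ for $[v,a]$.

\begin{lemma}
\label{lemma:V}
\begin{enumerate}
\item
$\bar Q$ is elementary abelian, and $V_j=\ker(a-1)^{j+1}$ for every $a\notin M$.
So $a-1$ embeds $L_j$ in $L_{j-1}$, and $\ell\leq p-1$.
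\item
Let $H\leq\Aut(Q)$ centralize $Z$ and normalize~$V$. Then $H$ spans a field in
$\End(\bar Q)$, and $L_1$ is a vector space over this field. The kernels of $H$
on $\bar Q$ and on $L_1$ coincide, and are $p$-groups.
\item
If $\ell\leq p-3$ and $g\in Q$ has order~$p$, then $V\gen g$ is normal in $Q$
and has exponent~$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $a\notin M$ has $C_V(a)=Z$. So $\bar Q$ embeds in $\Hom(L_1,Z)$. If
$(a-1)^{j+1}v=0$ then $(a-1)^jv\in Z$, and so $(a-1)^j(b-1)v=0$ for all
$b\in Q$. Now use induction on~$j$.

(2) The commutator pairing $L_1\times\bar Q\to Z$ is $H$-invariant and has no
zero divisors. Let $*$ be the involution of $\f H$ with $h^*=h^{-1}$. If
$\alpha\in\f H$ kills a nonzero element of $\bar Q$ then $\alpha^*$ kills~$L_1$,
and if $\alpha^*$ kills $L_1$ then $\alpha$ kills~$\bar Q$. So $H$ spans a finite
division ring, which acts on $L_1$ through~$*$. By~(1), a $p'$-element of the
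common kernel is trivial on each~$L_j$. So it is trivial on $V=\Om(M)$, hence
on~$M$, and hence on~$Q$.

(3) A subgroup containing $V$ with abelian quotient by $V$ has class at most
$\ell+2<p$. So if it is generated by elements of order $p$ then it has
exponent~$p$. This applies to $V\gen g$. If $V\gen g$ is not normal, then there
is a conjugate $V\gen{g'}\neq V\gen g$, with $g'$ conjugate to~$g$, such that the
two normalize each other. Then $V\gen{g,g'}$ is abelian modulo $V$ and so has
exponent~$p$. As $g^{-1}g'\in M$, we get the contradiction $g^{-1}g'\in V$.
\end{proof}

\noindent
Now suppose that $X=X(Q)$ is nonabelian, and put $U=X/Z$. The commutator is an
alternating pairing $U\times U\to Z$. The subspaces $u^\perp$ for $u\neq0$ are
the images of the maximal elementary abelian subgroups of~$X$. We call them
\emph{components}. They are proper, and every nonzero vector lies in exactly one.
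Let $K$ be the ring of endomorphisms of $U$ which preserve each component. In the
theory of translation planes this is called the kernel~\cite{Andre}.

\begin{lemma}
\label{lemma:X}
Suppose that $X=X(Q)$ is nonabelian.
\begin{enumerate}
\item
$X=\Om(Q)$.
\item
$K$ is a field, and consists of the self-adjoint endomorphisms of~$U$. Every
automorphism of $X$ which centralizes $Z$ acts $K$-linearly on~$U$.
\item
Let $H\neq1$ be a $p'$-group of automorphisms of $Q$ centralizing~$Z$. Then $H$
acts freely on $U\setminus\{0\}$, and $Q=XD$ with $D=C_Q(X)=C_Q(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two noncommuting elements of $X$ lie in distinct normal maximal elementary
abelians $V$ and~$V'$. As $[V,V']\leq V\cap V'=Z$, both have $\ell=1$ by
Lemma~\ref{lemma:V}(1). So $[g,Q]\leq V\cap V'$ for every $g$ of order~$p$, by
Lemma~\ref{lemma:V}(3).

(2) An endomorphism $\kappa$ lies in $K$ if and only if $u$ is orthogonal to
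$\kappa u$ for all~$u$, which means that $\kappa$ is self-adjoint. Suppose that
$\kappa\in K$ kills $u\neq0$. For $u'\notin u^\perp$, the vector
$\kappa u'=\kappa(u+u')$ lies in two components and is zero. So $\kappa=0$, and
$K$ is a field.

An automorphism $h$ centralizing $Z$ normalizes $K$ and has adjoint~$h^{-1}$.
Hence $h+h^{-1}$ and $h\kappa+\kappa h^{-1}$ lie in $K$ for $\kappa\in K$. It
follows that $h\kappa-\kappa h=(h\kappa h^{-1}-\kappa)h$ lies in~$K$. So either
$h$ commutes with~$\kappa$, or $h\in K$; and then it commutes too.

(3) Let $h\in H$ fix $u\neq0$. Then $(h-1)U\leq u^\perp$. Since
$U=C_U(h)\oplus(h-1)U$, there is also a fixed vector outside~$u^\perp$. So
$(h-1)U$ lies in two components. Hence $h$ is trivial on~$U$, on~$X$, and
on~$Q$.

Put $D=C_Q(X)$. Then $\Om(D)=Z$, so $H$ centralizes~$D$. As $Q/D$ embeds in
$\Hom(U,Z)$, where $H$ has no fixed points, $D=C_Q(H)$. Thus $Q=YD$ for
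$Y=[Q,H]$. By the three subgroups lemma $Y$ centralizes~$D$. So $Y$ has central
Frattini subgroup, and $y\mapsto y^p$ is a homomorphism $Y\to D$. It is
$H$-equivariant, so it vanishes on $[Y,H]=Y$. Hence $Y\leq X$.
\end{proof}

\noindent
We shall need a standard lifting property. Identify $\lambda\in\f^\times$ with
the corresponding root of unity in $\mathbb Z_p$, so that $a^\lambda$ makes
sense in any $p$-group. Call $a\neq1$ a \emph{$\lambda$-eigenvector} of an
automorphism $t$ if $a^t=a^\lambda$. Its powers of order $p$ are then
$\lambda$-eigenvectors too.

\begin{lemma}
\label{lemma:eigen}
Let $t$ be an automorphism of a $p$-group with $t^{p-1}=1$. Then every
$\lambda$-eigenvector in a $t$-invariant section lifts to a
$\lambda$-eigenvector. In particular the group is generated by eigenvectors.
\end{lemma}

\begin{proof}
By induction it suffices to lift through a central elementary abelian
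subgroup. The map $b\mapsto(b^t)^{1/\lambda}$ acts affinely on the relevant
coset. It has order prime to~$p$, so it has a fixed point.
\end{proof}

\subsection*{Fusion in a critical group}
Until the proof of Theorem~\ref{thm:main} we assume the following.
\begin{quote}
$(G,Z)$ is critical and $H^*(G)$ is Cohen--Macaulay. If $c\geq2$ then the
maximal elementary abelian subgroups of $G$ are all conjugate.
\end{quote}
Let $P$ be a Sylow subgroup. Choose a maximal elementary abelian subgroup $V$
of $P$ containing an element of $X(P)\setminus Z$, and define $M$, $\bar P$,
$V_j$, $L_j$ and $\ell$ as above. Since $V$ is normal in~$P$, the group $M$ is
Sylow in $C_G(V)$. So $V$ is maximal elementary abelian in~$G$, and $\bar P$ is
Sylow in its Weyl group~$W$. If $X(P)$ is abelian, then $X(P)=V_1$ and $V$ is
characteristic in~$P$.

\begin{lemma}
\label{lemma:fusion}
Let $Q\leq P$ be radical.
\begin{enumerate}
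\item
Every $y\in P$ with $[y,Q]\leq Z$ lies in~$Q$. In particular
$V_1\leq X(P)\leq Q$.
\item
If $Q\neq P$ then $\Aut_G(Q)$ does not normalize~$V_1$. Every conjugation map
between subgroups of $P$ induced by $N_G(V_1)$ is the restriction of an element
of $\Aut_G(P)$.
\item
If $Q\neq P$ and $Q\not\leq M$, then $X(Q)$ is nonabelian and $X(P)$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements of $\Aut_G(Q)$ which are trivial on $Q/Z$ form a normal
$p$-subgroup, so they are inner.

(2) Suppose that $\Aut_G(Q)$ normalizes~$V_1$. Its kernel $H$ on $L_1$ contains
$\Aut_P(Q)$. If $H$ is a $p$-group then $N_P(Q)=Q$, and so $Q=P$.

If $Q\not\leq M$ then $(Q,Z)$ is critical, and $V\cap Q$ is a normal maximal
elementary abelian subgroup of $Q$ with the same~$V_1$. So $H$ is a $p$-group by
Lemma~\ref{lemma:V}(2). If $Q\leq M$ then $\Om(Q)=V$. The group $W_1=C_W(V_1)$ is
a $p'$-group normalized by~$P$. So $[V,W_1]$ is $P$-invariant and meets
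$Z=C_V(P)$ trivially, which gives $W_1=1$. Hence a $p'$-element of $H$ is trivial
on $V$ and on~$Q$, and again $H$ is a $p$-group.

The second claim follows from the same argument for the critical group
$N_G(V_1)$, together with Alperin's theorem.

(3) If $X(Q)$ were abelian, it would equal~$V_1$, contrary to~(2). If $X(P)$ were
nonabelian, then $\Om(Q)=X(P)$ by Lemma~\ref{lemma:X}(1). The kernel of
$\Aut_G(Q)$ on $X(P)/Z$ would then be a normal $p$-subgroup containing
$\Aut_P(Q)$, forcing $Q=P$.
\end{proof}

\begin{lemma}
\label{lemma:cases}
One of the following holds.
\begin{enumerate}
\item[(A)]
$\Om(P)=V$, and $N_G(V)$ controls fusion.
\item[(B)]
$\Om(P)$ is nonabelian, and $N_G(P)$ controls fusion. Moreover $c=1$ or $X(P)$ is
nonabelian.
\item[(C)]
Some radical subgroup $Q\neq P$ is not contained in~$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (C) fails. If $X(P)$ is nonabelian then no radical subgroup lies
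in~$M$, and (B) holds. Otherwise every radical $Q$ contains $V$ as a
characteristic subgroup, so $N_G(V)$ controls fusion. If $c\geq2$ then every
element of order $p$ is conjugate into~$V$, and (A) holds. If $c=1$ then $V=V_1$.
So $N_G(P)$ controls fusion by Lemma~\ref{lemma:fusion}(2), and (A) or (B) holds.
\end{proof}

\section{Undetectable classes}
\label{section:classes}
\noindent
By the stable elements theorem we may replace $G$ by a subgroup which controls
fusion, and we may factor out a normal $p'$-subgroup.

\subsection*{A unique maximal elementary abelian subgroup}
The vanishing argument below adapts the method of Ellingsrud and
Skjelbred~\cite{ES}, on which Kemper's theorem also builds.

\begin{proposition}
\label{prop:A}
Case \textup{(A)} does not occur.
\end{proposition}

\begin{proof}
We may assume that $V$ is normal in~$G$. We first show that $H^f(W)\neq0$ for
some $1\leq f\leq c$. By Lemma~\ref{lemma:V}(2), $N_G(P)$ acts on $\bar P$ as a
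subgroup $H$ of the multiplicative group of a field, whose degree $f$ over $\f$
is at most $\dim L_1\leq c$. Suppose that $1\neq\lambda\in H\cap\f^\times$. Then
$\lambda$ is induced by some $t\in\Aut_G(P)$ with $t^{p-1}=1$, and there is a
$\lambda$-eigenvector $b\notin M$. A power of $b$ of order $p$ lies in
$C_V(b)=Z$. This is impossible, since $t$ centralizes~$Z$.

So $\abs H$ is prime to $p-1$, and the elements of $H$ have norm one. Hence $H$
fixes a nonzero element of $\Lambda^f(\bar P^*)\subseteq H^f(\bar P)$. As $\bar P$
is abelian, $H^f(W)=H^f(\bar P)^H\neq0$.

Now put $R=H^*(G)$ and $S=H^*(C_G(V))$, and consider the spectral sequence
$H^*(W,S)\Rightarrow R$. By Carlson's theorem $R\to S$ is injective. So $H^f(W)$
inflates to zero and must be killed by differentials. In particular
$c\geq f\geq2$. We shall see that no such differentials exist.

Let $\fa$ be the ideal of the even part of $R$ which defines the image of
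$Z\otimes k$. Both $R$ and $S$ are Cohen--Macaulay modules of dimension~$r$, so
$H^i_\fa(R)=H^i_\fa(S)=0$ for $i<c$. The variety of $S$ is $V\otimes k$, and
$\bar P$ acts freely on the complement of $Z\otimes k$. So the image of the trace
map for $\bar P$ has no common zero in that complement. For $j>0$ this image
annihilates $H^j(\bar P,S)\supseteq H^j(W,S)$. Hence $H^j(W,S)$ is
$\fa$-torsion for $j>0$.

The spectral sequence stops at a finite page~\cite{Evens}, so $S^W/R$ is
$\fa$-torsion too. Since $H^0_\fa(S^W)=H^1_\fa(R)=0$, we get $R=S^W$. So no
differential leaves the zeroth column.

Next, local cohomology commutes with $W$-cochains. This gives a spectral sequence
with $E_2^{i,j}=H^i_\fa(H^j(W,S))$ whose abutment vanishes in degrees less
than~$c$. It is concentrated on the two axes. Therefore
\[
H^j(W,S)\cong H^{j+1}_\fa(R)=0\qquad\text{for }1\leq j\leq c-2\,.
\]
A differential into $H^f(W)$ starts in a column $j\leq f-2\leq c-2$, so it is
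zero. This is a contradiction.
\end{proof}

\subsection*{Area and volume}
The next lemma gives a geometric form of the essential class in degree three for
the extraspecial group of order~$p^3$. Compare the degree three classes used
in~\cite{GGG} for certain groups of maximal class.

\begin{lemma}
\label{lemma:volume}
Let $K\subset k$ be a finite field, and let a finite group $\Gamma$ act on the
affine plane through $\rho\colon\Gamma\to K^2\rtimes\SL_2(K)$. Suppose that two
elements of $\Gamma$ generate a group of class at most two and act as linearly
independent translations. Then some nonzero class in $H^2(\Gamma)$ or
$H^3(\Gamma)$ restricts to zero on every subgroup which preserves an affine line.

If $K=\f$ and $p\geq7$, then this class also restricts to zero on every subgroup
whose image under $\rho$ has order~$p$.
\end{lemma}

\begin{proof}
Let $\Heis(K)=K^2\times K$ be the Heisenberg group, with product
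\[
(u,y)(u',y')=\bigl(u+u',\,y+y'+\tfrac12\det(u,u')\bigr)\,.
\]
Then $J=\Heis(K)\rtimes\SL_2(K)$ is a central extension of $K^2\rtimes\SL_2(K)$
by~$K$. It splits over the stabilizer of a line through the origin, via
$u\mapsto(u,0)$, and so over the stabilizer of any line. If the extension class
pulls back nontrivially to~$\Gamma$, we take this pullback.

Otherwise $\rho$ lifts to~$J$. Now $J$ acts on $\Heis(K)=K^3$ by affine maps of
determinant one. For a base point $o\in K^3$, the homogeneous cocycle
\[
(\gamma_0,\gamma_1,\gamma_2,\gamma_3)\longmapsto
\det(\gamma_1o-\gamma_0o,\ \gamma_2o-\gamma_0o,\ \gamma_3o-\gamma_0o)
\]
defines a class $\theta\in H^3(J)$ which does not depend on~$o$. A subgroup
preserving a line in $K^2$ preserves the plane above it. Choosing $o$ in this
plane shows that $\theta$ vanishes on the subgroup.

To see that $\theta$ pulls back nontrivially, map the integral Heisenberg
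group $\Delta$ to $\Gamma$ using the two given elements. We may adjust the
composite $\Delta\to\Heis(K)$ by a linear automorphism of $\Heis(K)$, as this only
rescales~$\theta$. So we may assume that the generators go to $(e_1,0)$ and
$(e_2,0)$. The cocycle on $\Delta$ is then the reduction of the corresponding
$\mathbb Z[\frac12]$-valued cocycle on $\Delta<\Heis(\mathbb R)$. That cocycle is
$6$ times the signed volume of an affine simplex, and $\Delta$ has covolume one.
So its value on the fundamental class is $\pm6$, which is nonzero in~$K$.

For the last part we work in the Sylow subgroup $F=\Heis(\f)\rtimes\gen\sigma$
of~$J$, where $\sigma(x,y)=(x,x+y)$. It has class three and exponent~$p$, so the
extension class vanishes on subgroups of order~$p$. It remains to show that
$\theta$ vanishes on $\gen\gamma Z(F)$ for $\gamma\in F$. If $\gamma\in F'$ then
$\gamma$ acts on the plane as a translation and preserves a line. So let
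$\gamma\notin F'$.

Let $\mu$ generate~$\f^\times$. The linear map $\operatorname{diag}(\mu,\mu^2,\mu^3)$
normalizes~$F$ and multiplies $\theta$ by~$\mu^6$. It acts as $\mu$ on $F/F'$ and
as $\mu^3$ on $Z(F)$. Modulo $Z(F)$ the coset $\gamma F'$ is one conjugacy class,
so by Lemma~\ref{lemma:eigen} we may assume that $\gamma$ is an eigenvector. The
eigenvalues on $H^3(\gen\gamma\times Z(F))$ are then $\mu^2,\mu^4,\mu^4,\mu^6$. As
$p\geq7$, the last differs from the others. Its eigenspace restricts injectively
to $Z(F)$, where $\theta$ vanishes.
\end{proof}

\subsection*{A normal Sylow subgroup}

\begin{proposition}
\label{prop:B}
In case \textup{(B)} we have $c=1$ and $\abs{\Om(P):Z}\geq p^3$, and $G$ has a
normal $p$-complement.
\end{proposition}

\begin{proof}
We may assume that $G=P\rtimes H$, with $H$ a $p'$-group acting faithfully. By
Frobenius' theorem the last claim amounts to $H=1$. This in turn implies $c=1$,
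for a nonabelian $X(P)$ gives two distinct normal maximal elementary abelian
subgroups of~$P$. Put $Y=\Om(P)$. In each of the three situations to be excluded,
we use Lemma~\ref{lemma:volume} to find a nonzero class which vanishes on
$C_P(y)$ for all $y\in Y\setminus Z$. This contradicts Carlson's theorem.

\smallskip\noindent
\emph{First suppose that $\abs{Y:Z}=p^2$.}
Then $Y$ has class two and exponent~$p$. Choose a hyperplane $Z_0<Z$ not
containing~$Y'$, so that $Y/Z_0\cong\Heis(\f)$. Now $G$ acts linearly on
$\Heis(\f)=\f^3$ and fixes its centre. So $G$ acts on the affine plane of those
linear forms which take the value $1$ on a fixed generator of the centre. This
action preserves area, and $Y$ induces all translations. The centralizer of
$y\in Y\setminus Z$ preserves the line of forms vanishing at~$y$, as required.

\smallskip\noindent
\emph{Next suppose that $H\neq1$ and $X(P)$ is nonabelian.}
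Use the notation of Lemma~\ref{lemma:X}, so $Y=X$ and $G/D=U\rtimes H$. For
$y\in X\setminus Z$, the image of $C_P(y)$ in $P/D=U$ is a component.

Every $a\in K[H]\subseteq\End(U)$ satisfies $a^2-(a+a^*)a+a^*a=0$, where $a^*$ is
the adjoint. The coefficients are self-adjoint, so they lie in~$K$. By
Wedderburn's theorem the irreducible $KH$-submodules of $U$ therefore have
dimension at most two over~$K$. As $H$ acts freely on nonzero vectors,
$\abs H<\abs K^2$.

It follows that the components are $K$-lines. This is clear if $c=1$. If $c\geq2$
then $H$ permutes the components transitively. They have order $p^c$ and there are
more than $p^c$ of them, so $p^c<\abs K^2$.

We claim that $U$ has a two-dimensional $KH$-summand on which $H$ has determinant
one. Suppose that there is an irreducible summand of dimension two. Its nonscalar
elements $h$ have determinant one, since $h+h^{-1}\in K$; and each scalar element is
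a quotient of two nonscalar ones. Otherwise $H$ acts on some line $Ku=u^\perp$ by a
character~$\chi$. By invariance of the pairing it acts on $U/Ku$ as the
scalar~$\chi^{-1}$, and the claim follows again.

Projection onto this summand gives a homomorphism $G\to K^2\rtimes\SL_2(K)$. The
class two group $X$ induces all translations, and each $C_P(y)$ acts by
translations along a line, as required.

\smallskip\noindent
\emph{Finally suppose that $H\neq1$, $X(P)$ is abelian and $\abs{Y:Z}\geq p^3$.}
Then $c=1$ and $X(P)=V$. By Lemma~\ref{lemma:V}(3) we have $[Y,P]\leq V$. So $Y$
has exponent $p$, and $Y\cap M=V$. By Lemma~\ref{lemma:V}(2) the group $H=\gen t$
acts faithfully on $V/Z$, where $t$ is a scalar $\lambda\neq1$. Then $t$ acts on
$Y/V\leq\bar P$ as~$\lambda^{-1}$.

Let $b$ be an eigenvector with eigenvalue different from~$1$, and suppose that
$b^p\neq1$. Then some power $v$ of $b^p$ lies in $V\setminus Z$, and so $b\in M$.
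For $g\in Y\setminus V$ the map $n\mapsto[n,g]$ is a homomorphism $M\to V$. It
kills the $p$-th power~$v$, which is absurd. Hence $b\in Y$. By
Lemma~\ref{lemma:eigen} we get $P=YD$ with $D=C_P(t)$.

Suppose that some $d\in D$ acts nontrivially on $Y/Z$. This gives a nonzero
$t$-equivariant map $Y/V\to V/Z$, so $\lambda=-1$. Then $\lambda^{-2}\neq\lambda$,
and $Y'\leq Z$. Now $d$ fixes a hyperplane of $Y/Z$, and this hyperplane is
orthogonal to $[Y/Z,d]=V/Z$ under the commutator pairing. So it equals $V/Z$,
contrary to $\abs{Y:Z}\geq p^3$.

Thus $D$ acts on $Y$ through $t$-invariant elements of $\Hom(Y/Z,Z)$. These are
zero, so $D$ centralizes~$Y$. As $Y\neq X(P)$, we must have $Y'\not\leq Z$. Hence
$\lambda^{-2}=\lambda$. So $\lambda$ has order three, and $p\geq7$.

Fix $v\in V\setminus Z$. For $g_1,g_2,g_3\in Y$ write
$[g_i,g_j]\in v^{\psi_{ij}}Z$. By the Hall--Witt identity, $v$ commutes with
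$g_1^{\psi_{23}}g_2^{\psi_{31}}g_3^{\psi_{12}}$, so this element lies in~$V$.
Choosing $\psi_{12}\neq0$ shows that $\abs{Y:V}=p^2$. Therefore $P/D=Y/Z$ is
nonabelian of order $p^3$ and exponent~$p$, generated by two
$\lambda^{-1}$-eigenvectors. With $F$ as in the proof of
Lemma~\ref{lemma:volume}, this gives
\[
G/D\cong(F/Z(F))\rtimes\gen{\operatorname{diag}(\lambda^{-1},\lambda^{-2})}
\leq\f^2\rtimes\SL_2(p)\,.
\]
One of the two generators acts as a translation. Together with $v$ it generates a
group of class two which induces all translations. For $y\in Y\setminus Z$ the
group $C_P(y)=\gen yD$ has image of order~$p$. So the last part of
Lemma~\ref{lemma:volume} applies.
\end{proof}

\section{The $p$-cycles}
\label{section:cycles}
\noindent
Assume case~(C). Then $X(P)=V_1$ by Lemma~\ref{lemma:fusion}(3). The
configuration which emerges resembles the extraspecial pearls of
Grazian~\cite{Grazian}, and the fusion systems on polynomial representations of
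$\SL_2(q)$ studied in~\cite{ClellandParker,GPSB}. Following the weights of a torus
through a central series is a familiar technique there.

\subsection*{Elations}
For $g\in P\setminus V$ of order~$p$, put
\[
R_g=\{a\in P\mid[g,a]\in Z\}\,,\qquad X_g=\Om(R_g)\,,\qquad U_g=X_g/Z\,.
\]
Both $g$ and $V_1$ lie in $X(R_g)$. So $X_g=X(R_g)$ is nonabelian, by
Lemma~\ref{lemma:X}(1), and $R_g$ is the kernel of the action of $N_P(X_g)$
on~$U_g$. One component of $U_g$ is~$L_1$. Write $B_g=A_g/Z$ for the component
containing~$g$.

If $h\in X_g\setminus V$ then $R_g\leq R_h$. So $g\in X_h$, which gives $R_h=R_g$
and $X_h=X_g$. Suppose that $Q\neq P$ is radical and $Q\not\leq M$. By
Lemmas \ref{lemma:fusion} and~\ref{lemma:X}(1), there are elements
$g\in Q\setminus V$ of order~$p$, and each satisfies
\begin{equation}
\label{eqn:radical}
Q\leq R_g\,,\qquad\Om(Q)=X_g\,.
\end{equation}

An \emph{elation} with \emph{axis} the component $B$ is an automorphism $1+s$
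of $U_g$ which is induced by $N_G(X_g)$ and has $sB=0$. Since $sU_g$ is orthogonal
to $\ker s$, we have $sU_g\leq B$, and $\ker s=B$ unless $s=0$. All elements of
$N_P(X_g)$ induce elations with axis~$L_1$. As $g\notin X(P)$, we have $R_g\neq P$;
so $N_P(R_g)$ provides a nontrivial one.

Call $g$ \emph{toral} if it is conjugate in $N_G(X_g)$ to an element of~$V_1$.
Toral elements exist, by \eqref{eqn:radical} and Lemma~\ref{lemma:fusion}(2). Fix a
generator $\lambda$ of~$\f^\times$.

\begin{lemma}
\label{lemma:torus}
Let $g$ be toral. Then $U_g=L_1\oplus B_g$, and the group induced on $U_g$ by
$N_G(X_g)$ contains $\SL_2(p)$. There is a $t_g\in\Aut_G(P)$ of order $p-1$ which
normalizes~$X_g$, and acts as $\lambda^{-1}$ on $B_g$ and $\bar P$, and as
$\lambda^j$ on~$L_j$. Any two of the $t_g$ are conjugate under $\Inn(P)$.
\end{lemma}

\begin{proof}
The components $L_1$ and $B_g$ are conjugate, so there are nontrivial elations
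$1+s$ and $1+s'$ with these axes. As $s$ embeds $U_g/L_1$ in~$L_1$, we get
$U_g=L_1\oplus B_g$. The adjoints of $s$ and $s'$ are $-s$ and~$-s'$. So
$\kappa=ss'+s's$ is a nonzero element of the field $K$ of Lemma~\ref{lemma:X}.
Over $\f(\kappa)$, the space $U_g$ is a direct sum of planes on which the two
elations act as
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}1&0\\\kappa&1\end{pmatrix}.
\]
By Dickson's theorem \cite[Thm~2.8.4]{Gorenstein} these matrices generate
$\SL_2(\f(\kappa))$.

So some element of $N_G(X_g)$ acts as $\lambda$ on $L_1$ and as $\lambda^{-1}$
on~$B_g$. By Lemma~\ref{lemma:fusion}(2) its action on $X_g$ extends to an element
of $\Aut_G(P)$. Let $t_g$ be the $p'$-part of this element. Its order and its
action on $\bar P$ and $L_j$ follow from Lemma~\ref{lemma:V}. By the same lemma the
$p'$-group $\Aut_G(P)/\Inn(P)$ acts faithfully on~$L_1$. So all the $t_g$ agree
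modulo $\Inn(P)$, and they are conjugate by the Schur--Zassenhaus theorem.
\end{proof}

\subsection*{The length of the Jordan blocks}

\begin{lemma}
\label{lemma:length}
Every $g\in P\setminus V$ of order $p$ is toral, and $P=MA_g$. Moreover
$\ell\geq p-2$.
\end{lemma}

\begin{proof}
Let $g$ be toral. Then $t_g$ acts as $\lambda^2$ on the nontrivial group
$N_P(X_g)/R_g\leq\Hom(B_g,L_1)$. So $P$ contains a $\lambda^2$-eigenvector of
order~$p$. It lies in~$M$, since $\lambda^2\neq\lambda^{-1}$, and hence in~$V$.
Therefore $\ell\geq2$. Commutation with an element of $V_2\setminus V_1$ embeds
$\bar P$ in~$L_1$, and $B_g$ embeds in~$\bar P$. So $P=MA_g$.

Now let $g\in P\setminus V$ be any element of order~$p$. As $c\geq\ell\geq2$, it is
conjugate into~$V$. We show that $g$ is toral by induction on the number of steps in
Alperin's theorem. Let the first step be $\beta\in\Aut_G(Q)$. If $Q=P$ then $\beta$
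normalizes $V$ and $V_1$ and carries $X_g$ to~$X_{g^\beta}$. Otherwise $\beta$
normalizes $X_g$ by~\eqref{eqn:radical}, and either $g^\beta\in V_1$ or
$X_{g^\beta}=X_g$. In each case $g$ is toral.

Suppose that $\ell\leq p-3$. Put $t=t_g$, and pick $v\in V\setminus V_{\ell-1}$. By
Lemma~\ref{lemma:V}(3) the element $gv$ has order~$p$, and its $P$-conjugates lie
in~$gV$. Since $t_{gv}$ is conjugate to~$t$, one of these conjugates is a
$\lambda^{-1}$-eigenvector of $t$ modulo~$Z$. As $\lambda^\ell\neq\lambda^{-1}$, it
lies in $gV_{\ell-1}$. Hence $[g,P]\not\leq V_{\ell-1}$.

Because $P=MA_g$, the homomorphism $M\to L_\ell$ given by $n\mapsto[n,g]$ is
therefore nonzero. So $M$ has a nontrivial quotient on which $t$ acts
as~$\lambda^{\ell+1}$. By Lemma~\ref{lemma:eigen}, $\lambda^{\ell+1}$ is an
eigenvalue of $t$ on $\Om(M)=V$. But those eigenvalues are
$1,\lambda,\ldots,\lambda^\ell$, and $\ell+1<p-1$. This is a contradiction.
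\end{proof}

\subsection*{The number of Jordan blocks}

\begin{proposition}
\label{prop:C}
$L_1$ has order~$p$.
\end{proposition}

\begin{proof}
Suppose that $q=\abs{L_1}=p^f$ with $f\geq2$. Fix $g$, and drop it from the notation
$R_g$, $X_g$, $U_g$, $A_g$, $B_g$. We determine $P$ and then construct an
undetectable class in $H^3(G)$.

\smallskip\noindent
\emph{Step 1: a torus of order $q-1$.}
For $h\in X\setminus V$, the automorphisms $t_h$ and $t_g$ both normalize~$X$. So
they differ by conjugation with an element of $N_P(X)$, and by Schur--Zassenhaus they
are conjugate under $N_P(X)$. Hence $N_P(X)$ is transitive on the $q$ components
other than~$L_1$. This gives at least $q$ elations $1+s$ with axis~$L_1$. With $s'$
as in Lemma~\ref{lemma:torus}, the elements $ss'+s's\in K$ are distinct. So
$\abs K=q$ and $U=K^2$. The elations with axes $L_1$ and $B$ generate $\SL_2(K)$.

Let $\alpha$ generate~$K^\times$. As in Lemma~\ref{lemma:torus}, there is a
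$t\in\Aut_G(P)$ of order $q-1$ which normalizes~$X$, and acts as $\alpha$ on $L_1$
and as $\alpha^{-1}$ on~$B$. By Lemma~\ref{lemma:V}(2), $\gen t$ is a complement to
$\Inn(P)$ in $\Aut_G(P)$. By Lemma~\ref{lemma:X}(3) we have $R=XD$, where
\[
D=C_R(t)=C_P(X)=C_M(A)\,,\qquad\Om(D)=D\cap V=Z\,.
\]

\smallskip\noindent
\emph{Step 2: the layers.}
Identify both $L_1$ and $\bar P=B$ with~$K$, so that $g$ corresponds to~$1$. As $K$
is self-adjoint, the commutator pairing $L_1\times\bar P\to Z$ has the form
$(v,a)\mapsto\iota(va)$ for an injective homomorphism $\iota\colon K\to Z$. Embed
$L_j$ in $L_1=K$ by $(g-1)^{j-1}$.

For $j\geq2$ and $a\in\bar P$, the map $L_j\to L_{j-1}$ given by $v\mapsto[v,a]$ is
then multiplication by~$a$. For $j=2$ this holds because elations are $K$-linear, and
the general case follows because $\bar P$ is abelian. So $t$ acts on $L_j$
as~$\alpha^j$. For $1\leq j\leq p-1$ this element generates the field~$K$, since
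$0<j(p^i-1)<q-1$ for $0<i<f$. Hence $L_j=K$ for $1\leq j\leq\ell$. In particular
$V_2$ induces all the elations with axis~$L_1$, and so $N_M(X)=V_2D$.

\smallskip\noindent
\emph{Step 3: $M=VD$.}
Put $N=N_M(VDA)$. It normalizes $M\cap VDA=VD$. It suffices to show that $N=VD$, for
then $VDA$ is self-normalizing in~$P$. For $n\in N$ and $a\in A$ write
\[
a^n=a\,v_a\,d_a\,,\qquad v_a\in V,\ d_a\in D\,.
\]
Here $v_a$ is determined modulo~$Z$. As $A^n$ is abelian, $[v_a,b]\equiv[v_b,a]$
modulo~$Z$. So if all the $v_a$ lie in $V_j$ with $j\geq2$, then their images in
$L_j$ are $\nu a$ for some $\nu\in K$. Taking $j=\ell$ defines $\nu(n)\in K$.

If $j<\ell$, we can make $\nu$ vanish by multiplying $n$ by an element of $V_{j+1}$.
So if $\nu(n)=0$, we can adjust $n$ by an element of $V$ until all the $v_a$ lie
in~$V_1$. Then $d_a^p=1$, so $d_a\in Z$ and $n\in N_M(X)\leq VD$. Next, $N$ normalizes
$V_{\ell-1}D$, which consists of those $y\in VD$ with
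$[y,VDA]\leq V_{\ell-2}(VD)'$. Hence $\nu\colon N\to K$ is a homomorphism with
kernel~$VD$. It satisfies $\nu(n^t)=\alpha^{\ell+1}\nu(n)$, and
$\alpha^{\ell+1}\neq1$. So it suffices to show that $\nu$ vanishes on $Y=[N,t]$.

As $t$ centralizes the normal subgroup $VD/V$ of $N/V$, so does~$Y$. Since $V$ is
central in~$M$, the group $Y$ has class at most three. For $n\in Y$ we obtain
\[
[a,n^p]=(v_ad_a)^p\,[d_a,n]^{p(p-1)/2}=d_a^p=(av_a)^{-p}\,,
\]
the last equality because $a^n$ has order dividing~$p$. Moreover
$(av_a)^p=(a-1)^{p-1}v_a$.

If $\ell=p-2$ then this is trivial, so $n^p\in D$. Thus $(n^t)^p=n^p$, and regularity
of $Y$ gives $n^{-1}n^t\in V$. Hence $\nu(n)=0$.

If $\ell=p-1$ then $[n^p,a]=\iota(\nu(n)a^p)$. Now $n^p$ lies in $\ker\nu=VD$ and
centralizes $A/Z$, so it lies in $V_1D$. Hence there is a $v\in K$ with
$\nu(n)a^p=va$ for all $a\in K$. Since $q>p$, again $\nu(n)=0$.

So $D$ is normal in~$P$, and $P/D=(V/Z)\rtimes B$.

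\smallskip\noindent
\emph{Step 4: all the $R_h$ are conjugate to $R$ in $P$.}
Step~1 applies to each $h\in P\setminus V$ of order~$p$, and complements to $\Inn(P)$
are conjugate. So we may assume that $t$ normalizes~$A_h$. Then $A_hD/D$ is a
$t$-invariant complement to $V/Z$. If it differed from~$B$, the leading term of the
corresponding cocycle would be a nonzero $t$-equivariant homomorphism $B\to L_j$ for
some $j\geq1$. Then $q-1$ would divide $1+jp^i$ for some $0\leq i<f$. But this number
is less than $q-1$. So $A_h\leq\Om(AD)=A$, and $R_h=R$.

\smallskip\noindent
\emph{Step 5: an invariant form.}
Regard $K$ as a subfield of~$k$. Say that a vector in $V\otimes k$ has \emph{weight}
$m$ if $t$ multiplies it by~$\alpha^m$. Then $V\otimes k$ is the sum of $Z\otimes k$
and of one line of weight $jp^i$ for each $1\leq j\leq\ell$ and $0\leq i<f$.

Write the action of $a\in B=K$ as $\sum_{m=0}^{q-1}a^mT_m$. The operator $T_m$ lowers
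weights by $m$ modulo $q-1$, and for $m>0$ it lowers the filtration by the~$V_j$. The
group law gives $T_mT_{m'}=\binom{m+m'}{m}T_{m+m'}$, with $T_m=0$ for $m\geq q$. So
$a$ acts as the product of the truncated exponentials $\exp(a^{p^e}T_{p^e})$ for
$0\leq e<f$. A congruence $jp^i\equiv j'p^{i'}+p^e$ modulo $q-1$ with
$0\leq j'<j\leq p-1$ forces $j'=j-1$ and $e=i$, by comparing digits in base~$p$. So
$T_{p^e}$ kills the line of weight $jp^i$ unless $e=i$.

Hence there are nonzero vectors $v_j$ of weight $j$ for $0\leq j\leq\ell$, with
$T_1v_j=v_{j-1}$ for $j\geq1$, on whose span $a$ acts as $\exp(aT_1)$. Modulo
$Z\otimes k$ the remaining weight lines span a complementary submodule. Define a
bilinear form $\phi$ on $(V/Z)\otimes k$ by
\[
\phi(v_i,v_j)=(-1)^i\quad\text{if }i+j=p\,,
\]
and by zero on all other pairs of weight lines. It is alternating, and it is nonzero
since $\ell\geq p-2\geq(p+1)/2$. It satisfies $\phi(T_1v,v')+\phi(v,T_1v')=0$. The
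coefficient of $a^m$ in $\phi(av_i,av_j)$ can be nonzero only for $m=i+j-p<p$. So the
usual exponential identity applies, and $\phi$ is $B$-invariant.

\smallskip\noindent
\emph{Step 6: the class.}
The formula $((v,a),(v',a'))\mapsto\phi(v,av')$ defines a $2$-cocycle on
$P/D=(V/Z)\rtimes B$. Let $\xi\in H^3(P)$ be the inflation of its product with the
homomorphism $(v,a)\mapsto a^p$. The automorphism $t$ multiplies the two factors by
$\alpha^p$ and~$\alpha^{-p}$, so $\xi$ is invariant under $\Aut_G(P)$. The
homomorphism vanishes on~$M$, and the $2$-cocycle vanishes on $R=V_1AD$. By
\eqref{eqn:radical} and Step~4, $\xi$ vanishes on every radical subgroup other
than~$P$. So $\xi$ is stable and defines a class in $H^3(G)$. This class vanishes on
$C_G(V)$, and all maximal elementary abelians are conjugate to~$V$. By Carlson's
theorem, $\xi=0$.

Now restrict $\xi$ to $VA=V\rtimes B$. In the spectral sequence of this extension it
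lies in filtration one, and $E_\infty^{1,2}\subseteq H^1(B,H^2(V))$. Passing from
$H^2(V)$ to alternating forms, we see that $a\mapsto a^p\phi$ is the coboundary of an
alternating form $\psi$ on $V\otimes k$. By averaging we may take $\psi$ to be
$t$-invariant. Then $\psi(v_i,v_j)=0$ whenever $i+j\leq p$: for $i+j>0$ this is
because $p<q-1$, and $\psi(v_0,v_0)=0$ because $\psi$ is alternating. So the
coboundary of $\psi$ vanishes on the pair $v_{(p-1)/2}$, $v_{(p+1)/2}$. But $\phi$
does not. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Notbohm's theorem and Lemma~\ref{lemma:reduction}, the pair $(C_G(E),E)$ satisfies
the standing assumptions. By Lemma~\ref{lemma:cases} and Proposition~\ref{prop:A} we
are in case (B) or~(C), and in both $\Om(P)$ is nonabelian.

In case~(B), Proposition~\ref{prop:B} shows that $E$ is a hyperplane of $V$ and that
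$C_G(E)$ has a normal $p$-complement. So $H^*(P)\cong H^*(C_G(E))$ is
Cohen--Macaulay, and (2) holds.

In case~(C) we have $c\geq2$, so the given $V$ is conjugate in $C_G(E)$ to the one
used above. By Proposition~\ref{prop:C} and Lemmas \ref{lemma:length}
and~\ref{lemma:V}(1), the groups $\bar P,L_1,\ldots,L_\ell$ all have order~$p$, and
$\ell$ is $p-2$ or $p-1$. So $w$ is conjugate to a generator of~$\bar P$, and has one
nontrivial Jordan block, of size $\ell+1$. The section $\SL_2(p)$ comes from
Lemma~\ref{lemma:torus}. Thus (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) If there are several classes then, by Hartshorne's theorem, two nonconjugate
maximal elementary abelians meet in a subgroup $E$ of rank $r-1$. The Sylow subgroups
of $C_G(E)$ are then not $p$-central. Lemma~\ref{lemma:Weyl} gives a transvection, and
the theorem gives an exceptional subgroup. So there is only one class, and injectivity
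follows from Carlson's theorem.

(2) One direction is Duflot's theorem. Conversely, suppose that $H^*(G)$ is
Cohen--Macaulay and that a Sylow subgroup $S$ is not $p$-central. Choose
$V\geq\Om(Z(S))$. By Lemma~\ref{lemma:Weyl} we can choose $w$ as in the theorem with
$E\geq\Om(Z(S))$. Then $w$ is a $p$-cycle. So $r-z\geq p-2$, and $G$ has a section
$\SL_2(p)$. The last sentence of the corollary follows in the same way from the last
sentence of the theorem.
\end{proof}

\end{document}
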